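\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Exact Gromov-Hausdorff distances between\\ round spheres of different radii}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gromov-Hausdorff (GH) distance between the unit sphere $\Sp^n$ and the sphere $\lambda\Sp^m$ of radius $\lambda$, both with geodesic metrics, in a large range of parameters. For every $\lambda\in(0,1)$ it equals $\frac{\pi}{2}-\frac{\lambda\pi}{4}$ whenever $m<n\leq 2m-C(\lambda)$, which is asymptotically half of all pairs of dimensions. Given $m<n$, this formula holds for some radius if and only if $n\leq m(m+5)/2$, and the largest such radius has order $\sqrt{m/n}$. Whenever the formula holds, $\lambda\Sp^m$ is a closest space to $\Sp^n$ among all Alexandrov spaces of curvature $\geq\lambda^{-2}$ and dimension $<n$. For curvature $\geq1$ and $n\geq4$, the least distance is exactly $\frac{\pi}{4}$, and it is attained by $\mathbb{RP}^{n-1}$.
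\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the exact value of the Gromov-Hausdorff (GH) distance between round spheres of different dimensions. For compact metric spaces $X,Y$, the number $\dgh(X,Y)$ is the infimum of the Hausdorff distances between isometric copies of $X$ and $Y$ in a common metric space. We give the unit sphere $\Sp^n\subseteq\R^{n+1}$ its geodesic metric, and we write $\lambda X$ for the space $X$ with all distances multiplied by $\lambda>0$. Thus $\lambda\Sp^m$ is the round sphere of radius $\lambda$.

Earlier work has concentrated on spheres of equal radii. Lim, M\'emoli and Smith \cite[Theorem B]{LMS} proved that
\begin{equation}\label{EqLMS}
2\dgh(\Sp^n,\Sp^m)\geq\zeta_m:=\arccos\left(\frac{-1}{m+1}\right)>\frac{\pi}{2}\qquad\text{for }1\leq m<n,
\end{equation}
and they computed the distances among $\Sp^1,\Sp^2,\Sp^3$. Adams et al.\ \cite{Polymath} strengthened the lower bound using Vietoris-Rips complexes, and Harrison and Jeffs \cite{HJ} found $\dgh(\Sp^n,\Sp^1)$ for all $n$. Equality in \eqref{EqLMS} was proved for $(m,n)=(3,4)$ by Rodr\'iguez Mart\'in \cite{RM}, and then for all $n=m+1$ by Kim, Lim and M\'emoli \cite{KLM}, who also showed that the distance tends to $\frac\pi4$ when $0<n-m=o(m)$. Lim, M\'emoli and Wang \cite{LMW1} showed that it tends to $\frac\pi2$ when $m/n\to0$. The exact values in these papers thus lie on the two lines $m=1$ and $n=m+1$.

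Our main result is that, once the lower dimensional sphere is made smaller by any fixed factor, the distance can be computed exactly for a positive proportion of all pairs $(m,n)$. We also find precisely the pairs for which our formula is valid for some radius.

\begin{theorem}\label{ThmSpheres}
For all integers $1\leq m<n$ there is a number $\lambda_{m,n}\in[0,1)$ such that
\begin{equation}\label{EqMain}
\dgh(\Sp^n,\lambda\Sp^m)=\frac{\pi}{2}-\frac{\lambda\pi}{4}
\end{equation}
for $0<\lambda\leq\lambda_{m,n}$, while the distance is strictly larger for $\lambda>\lambda_{m,n}$. Moreover:
\begin{enumerate}[label=\textup{\alph*)}]
\item For every $\lambda\in(0,1)$ there is a constant $C(\lambda)$ such that \eqref{EqMain} holds whenever $m<n\leq2m-C(\lambda)$.
\item For $\lambda\leq\frac23$ one can take $C(\lambda)=2$.
\item We have $\lambda_{m,n}>0$ if and only if $n\leq\frac{m(m+5)}{2}$, and in that case
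\[
\frac{1}{2\pi}\sqrt{\frac mn}\leq\lambda_{m,n}\leq8\sqrt{\frac mn}.
\]
\end{enumerate}
\end{theorem}

The value in \eqref{EqMain} exceeds the bound $\frac\pi2-\frac{\lambda\pi}{2}$ given by comparing diameters. It comes from a topological obstruction, which applies far beyond spheres. By an \textit{Alexandrov space of curvature $\geq1$} we mean a compact geodesic space of diameter $\leq\pi$ with curvature $\geq1$ in the sense of triangle comparison \cite{BGP}. Closed connected Riemannian manifolds of dimension $\geq 2$ and sectional curvature $\geq1$ are examples.

\begin{theorem}\label{ThmAlex}
Let $X$ be an Alexandrov space of curvature $\geq1$ and dimension $m$, with $1\leq m<n$. Then $\dgh(\Sp^n,\lambda X)\geq\frac\pi2-\frac{\lambda\pi}{4}$ for all $\lambda>0$. If $n>\frac{m(m+5)}{2}$, then
\[
\dgh(\Sp^n,\lambda X)\geq\frac\pi2-\frac\lambda2\arccos\left(\frac{1}{m+2}\right).
\]
\end{theorem}

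By \eqref{EqLMS}, unit spheres do not attain the first bound when $\lambda=1$. Projective spaces do. For $\K=\R$ or $\mathbb C$, we give $\K\mathbb P^m$ its standard metric, in which the lines spanned by unit vectors $y,y'$ are at distance $\arccos|\ip{y}{y'}|$. It has curvature $\geq1$ and diameter $\frac\pi2$.

\begin{theorem}\label{ThmProj}
Let $\kappa=\dim_\R\K\in\{1,2\}$. If $\kappa m<n\leq2\kappa(m-1)$ and $0<\lambda\leq1$, then $\dgh(\Sp^n,\lambda\,\K\mathbb P^m)=\frac\pi2-\frac{\lambda\pi}{4}$.

Consequently, for every $n\geq4$, the least GH distance from $\Sp^n$ to an Alexandrov space of curvature $\geq1$ and dimension $<n$ is exactly $\frac\pi4$, and $\mathbb{RP}^{n-1}$ attains it.
\end{theorem}

For instance, $\Sp^4$ is strictly closer to $\mathbb{RP}^3$ than to its own equator.

All our proofs use correspondences. A set $R\subseteq X\times Y$ is a \textit{correspondence} if it projects onto both factors. Its \textit{distortion} $\dis(R)$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. By \cite[Theorem 7.3.25]{BBI}, $2\dgh(X,Y)$ is the infimum of the distortions of all correspondences.

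\subsubsection*{Structure of the paper}
Section \ref{SecPrelim} fixes notation and gives a criterion for bounding distortions. Section \ref{SecLower} contains all the lower bounds for GH distances, including Theorem \ref{ThmAlex}. Each of the other three sections constructs a family of optimal correspondences. In Section \ref{SecSmall} we relate a quadratic polynomial to its maximum points, and obtain Theorem \ref{ThmSpheres}c). In Section \ref{SecProj} we relate a Hermitian matrix to its top eigenvectors, and obtain Theorems \ref{ThmProj} and \ref{ThmSpheres}b). Section \ref{SecLarge} proves Theorem \ref{ThmSpheres}a). These three sections are independent of each other.

\subsubsection*{Main idea of Section \ref{SecLarge}}
A correspondence realizing \eqref{EqMain} must relate antipodal points of $\Sp^n$ only to vectors of $\Sp^m$ that make an angle $\geq\frac\pi2$. If $\lambda$ is close to $1$, the vectors related to a single point must also make angles not much larger than $\frac\pi2$. Two large regular simplices in orthogonal subspaces meet both demands. A closely related problem about pairs of intersecting simplices underlies Dibble's lower bound for maps into Euclidean space \cite{Di}.

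We need such pairs of simplices in a family parametrized by a sphere of dimension about $n-m$. A Hurwitz-Radon multiplication $w\cdot z$ provides them. If the $w_j$ are the vertices of a fixed regular simplex, then so are the vectors $\frac{1}{\sqrt2}(w_j\cdot z,w_j)$ for each unit vector $z$, and changing $z$ to $-z$ moves this simplex to an orthogonal subspace. The number of vertices we need depends only on $\lambda$, and this allows $n-m$ to be almost as large as $m$.

Regular simplices were already used to build correspondences in \cite{LMS,RM}. Normalizing the sum of a vertex and a multiple of a projection of the given point is the `anchored chord' of \cite{KLM}. Hurwitz-Radon matrices are used in \cite{LMW2} to move full dimensional simplices, over spheres of logarithmic dimension, in the study of Vietoris-Rips complexes.

\begin{remark}
We obtain no new exact value for two spheres of equal radii. For them, Theorem \ref{ThmSpheres}a) and the inequality $\dgh(\Sp^m,\lambda\Sp^m)\leq(1-\lambda)\frac\pi2$ only give that $\dgh(\Sp^n,\Sp^m)\to\frac\pi4$ when $n>m$ and $2m-n\to\infty$. The same inequality and \eqref{EqLMS} show that $C(\lambda)$ must tend to infinity as $\lambda\to1$.
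\end{remark}

\begin{question}
What is the exact value of $\lambda_{m,n}$ when it is positive? Is there a $2$-dimensional Alexandrov space of curvature $\geq1$ at distance $\frac\pi4$ from $\Sp^3$?
\end{question}

\section{Notation and preliminaries}\label{SecPrelim}

We write $|p|$ for the Euclidean norm of a vector, $\hat p:=p/|p|$ if $p\neq0$, and $\|A\|$ for the operator norm of a matrix. The distortion we aim for is
\[
r_\lambda:=\pi-\frac{\lambda\pi}{2}.
\]

\begin{notation}
Let $Y$ be a metric space of diameter $\leq\pi$. Whenever we compare two pairs $(x,y),(x',y')\in\Sp^n\times Y$, we put
\[
\theta:=d_{\Sp^n}(x,x'),\qquad s:=\pi-\theta,\qquad\phi:=d_Y(y,y').
\]
For $R\subseteq\Sp^n\times Y$ we let $\dis_\lambda(R):=\sup|\theta-\lambda\phi|$ be the distortion of $R$ as a relation between $\Sp^n$ and $\lambda Y$.
\end{notation}

\begin{lemma}\label{LemCrit}
Let $0<\lambda\leq1$, and suppose that any two elements of $R\subseteq\Sp^n\times Y$ satisfy
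\begin{equation}\label{EqCrit}
\cos\phi\leq\sin(s/\lambda)\qquad\text{whenever }s\leq\frac{\lambda\pi}{2}.
\end{equation}
Then $\theta-\lambda\phi\leq r_\lambda$ for any two elements of $R$. If in addition $\lambda\leq\frac23$ or $\operatorname{diam}(Y)\leq\frac\pi2$, then $\dis_\lambda(R)\leq r_\lambda$.
\end{lemma}

\begin{proof}
If $s>\frac{\lambda\pi}{2}$, then $\theta<r_\lambda$. Otherwise \eqref{EqCrit} says that $\phi\geq\frac\pi2-\frac s\lambda$, which is the inequality $\theta-\lambda\phi\leq r_\lambda$. Under either additional hypothesis we have $\lambda\phi-\theta\leq\lambda\operatorname{diam}(Y)\leq r_\lambda$.
\end{proof}

\begin{lemma}\label{LemElem}
Let $x,x'\in\Sp^n$ be at distance $\theta$, and let $\sigma\in\{1,-1\}$ satisfy $\sigma\cos\theta\geq0$.
\begin{enumerate}[label=\textup{\alph*)}]
\item $|x-\sigma x'|\leq\sqrt2\sin\theta$.
\item If $p,p'$ are the orthogonal projections of $x,x'$ to a linear subspace and $|p|,|p'|\geq\frac{1}{\sqrt2}$, then $|\hat p-\sigma\hat p'|\leq2\sin\theta$.
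\item For any $E\in\R^{n+1}$ we have $\sigma\ip{x}{E}\geq\min(0,\ip{x'}{E})-|E|\sin\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), $|x-\sigma x'|^2=2(1-|\cos\theta|)\leq2\sin^2\theta$. Part b) follows from a) and the identity $|p-\sigma p'|^2=(|p|-|p'|)^2+|p||p'|\,|\hat p-\sigma\hat p'|^2$. For c), write $x=(\cos\theta)x'+(\sin\theta)\xi$ with $|\xi|=1$.
\end{proof}

\section{\texorpdfstring{Distance from $\Sp^n$}{Distance from the sphere} to lower dimensional spaces: lower bounds}\label{SecLower}

\subsection{The topological obstruction}

The next lemma is a standard consequence of comparison geometry.

\begin{lemma}\label{LemLog}
If $X$ is an Alexandrov space of curvature $\geq1$ and dimension $m\geq1$, there is a map $L:X\to\Sp^m$ with $d_{\Sp^m}(L(p),L(p'))\geq d_X(p,p')$ for all $p,p'\in X$.
\end{lemma}

\begin{proof}
There is a point $o\in X$ whose space of directions is isometric to $\Sp^{m-1}$ \cite{BGP,OS}. Identify it with the space of directions at a point $\bar o\in\Sp^m$, and put $L(o)=\bar o$. For $p\neq o$ choose a shortest path from $o$ to $p$, and let $L(p)$ be the endpoint of the geodesic from $\bar o$ with the same initial direction and length. The inequality is then Toponogov's hinge comparison, which holds in $X$ by \cite{BGP}.
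\end{proof}

We now apply the Borsuk-Ulam theorem to local averages. A similar computation with first and second moments appears in \cite[Lemma 2.3]{LMW2}.

\begin{proof}[Proof of Theorem \ref{ThmAlex}]
Consider a correspondence between $\Sp^n$ and $\lambda X$ with distortion $r$. Choosing a partner for each point of $\Sp^n$ and applying $L$, we get a map $h:\Sp^n\to\Sp^m$, not necessarily continuous, such that
\begin{equation}\label{EqH}
r\geq d_{\Sp^n}(p,p')-\lambda\,d_{\Sp^m}(h(p),h(p'))\qquad\text{for all }p,p'\in\Sp^n.
\end{equation}
Fix $\varepsilon>0$. Cover $\Sp^n$ by open balls of radius $\varepsilon$ with centers $p_1,\dots,p_N$, and let $\psi_1,\dots,\psi_N$ be a continuous partition of unity subordinate to them. For any map $\Phi:\Sp^m\to\R^k$ with $k\leq n$, the map
\[
\Psi:\Sp^n\to\R^k,\qquad\Psi(x):=\sum_i\psi_i(x)\Phi(h(p_i))
\]
is continuous. By the Borsuk-Ulam theorem, $\Psi(x)=\Psi(-x)$ for some $x$, and then
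\[
\sum_{i,j}\psi_i(x)\psi_j(-x)\ip{\Phi(h(p_i))}{\Phi(h(p_j))}=|\Psi(x)|^2\geq0.
\]
Some term of positive weight is nonnegative. So there are $i,j$ with $d_{\Sp^n}(p_i,p_j)>\pi-2\varepsilon$ such that $y=h(p_i)$ and $y'=h(p_j)$ satisfy $\ip{\Phi(y)}{\Phi(y')}\geq0$. With $t:=\ip{y}{y'}$, inequality \eqref{EqH} gives
\[
r\geq\pi-2\varepsilon-\lambda\arccos t.
\]

As $m+1\leq n$, we may take $\Phi(y)=y$. Then $t\geq0$, and letting $\varepsilon\to0$ proves the first bound.

For the second bound take $\Phi(y)=\left(y,\,yy^{T}-\frac{1}{m+1}I\right)$, with the inner product $\tr(AB)$ on traceless symmetric matrices. This is allowed because
\[
k=(m+1)+\binom{m+2}{2}-1=\frac{m(m+5)}{2}+1\leq n.
\]
Now $\ip{\Phi(y)}{\Phi(y')}=t+t^2-\frac{1}{m+1}$. This convex function of $t$ is negative at $t=-1$ and at $t=\frac{1}{m+2}$. Hence $t>\frac{1}{m+2}$, and we let $\varepsilon\to0$ again.
\end{proof}

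\subsection{The critical radius and the volume obstruction}

\begin{prop}\label{PropCritical}
Let $1\leq m<n$. The set of radii $\lambda>0$ satisfying \eqref{EqMain} is an interval $(0,\lambda_{m,n}]$, possibly empty, with $0\leq\lambda_{m,n}<1$ and $\lambda_{m,n}\leq8\sqrt{m/n}$. It is empty if $n>\frac{m(m+5)}{2}$.
\end{prop}

\begin{proof}
Suppose that \eqref{EqMain} holds for $\lambda$. Given $\varepsilon>0$, take a correspondence $R\subseteq\Sp^n\times\Sp^m$ with $\dis_\lambda(R)\leq r_\lambda+\varepsilon$. Let $0<\lambda'<\lambda$. Any two elements of $R$ satisfy $\lambda'\phi-\theta\leq r_\lambda+\varepsilon\leq r_{\lambda'}+\varepsilon$. They also satisfy $\theta-\lambda'\phi\leq r_{\lambda'}+\varepsilon$. This is clear if $\phi\geq\frac\pi2$, and otherwise
\[
\theta-\lambda'\phi\leq(\theta-\lambda\phi)+(\lambda-\lambda')\frac\pi2\leq r_{\lambda'}+\varepsilon.
\]
So by Theorem \ref{ThmAlex}, \eqref{EqMain} holds for $\lambda'$. Both sides of \eqref{EqMain} are continuous in $\lambda$, and they differ at $\lambda=1$ by \eqref{EqLMS}. The set is therefore an interval as stated. It is empty for $n>\frac{m(m+5)}{2}$ by the second bound in Theorem \ref{ThmAlex}.

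To bound $\lambda$ we follow the volume argument of \cite[Section 3]{LMW1}. The points of a maximal $\frac\pi8$-separated subset of $\Sp^m$ are at Euclidean distances $>\frac13$. Comparing volumes of Euclidean balls, there are at most $7^{m+1}\leq49^m$ of them. So $\Sp^m$ is covered by at most $49^m$ sets of diameter $\leq\frac\pi4$. The closures of their preimages under $R$ cover $\Sp^n$ and have diameter at most $\pi-\frac{\lambda\pi}{4}+\varepsilon$.

By the isodiametric inequality \cite{BS}, a closed subset of $\Sp^n$ of diameter $\leq2\rho<\pi$ has at most the volume of a ball of radius $\rho$. Such a ball occupies a fraction at most $\sin^n\rho$ of $\Sp^n$ \cite[Lemma 2.1]{LMW1}. Letting $\varepsilon\to0$, we get
\[
1\leq49^m\cos^n\left(\frac{\lambda\pi}{8}\right)\leq\exp\left(4m-\frac{n\lambda^2\pi^2}{128}\right).
\]
Thus $\lambda^2\leq\frac{512}{\pi^2}\cdot\frac mn\leq64\,\frac mn$.
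\end{proof}

Together with Theorem \ref{ThmAlex}, this proves the first assertion of Theorem \ref{ThmSpheres}. For everything that remains, it suffices to construct correspondences $R$ with $\dis_\lambda(R)\leq r_\lambda$.

\section{\texorpdfstring{Distance from $\Sp^n$}{Distance from the sphere} to small spheres}\label{SecSmall}

Let $Q$ be the space of pairs $x=(A,c)$, where $A$ is a real traceless symmetric matrix of size $m+1$ and $c\in\R^{m+1}$. We give it the Euclidean norm $|x|^2=\tr(A^2)+|c|^2$. To $x\in Q$ we associate the function
\[
q_x:\Sp^m\to\R,\qquad q_x(y):=\ip{Ay}{y}+2\ip{c}{y}.
\]
The maximum points of $q_x$ do not depend continuously on $x$. However, the next lemma shows that maximum points of nearly opposite polynomials cannot make an angle much smaller than $\frac\pi2$.

\begin{lemma}\label{LemQuad}
Let $x=(A,c)$ and $x'=(A',c')$ be unit vectors of $Q$ such that $A,A'$ have rank $\leq2j$. If $y,y'$ are global maximum points of $q_x,q_{x'}$ respectively, then
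\[
\ip{y}{y'}\leq2\sqrt{j+2}\,|x+x'|.
\]
\end{lemma}

\begin{proof}
We start with the usual optimality conditions for a quadratic function on a sphere (cf.\ \cite{So}). There is a Lagrange multiplier $\nu$ with $Ay+c=\nu y$, and then for all $u\in\Sp^m$,
\[
0\leq q_x(y)-q_x(u)=\ip{(\nu I-A)(y-u)}{y-u}.
\]
The real multiples of the vectors $y-u$ are dense in $\R^{m+1}$, so $\nu$ is at least the largest eigenvalue of $A$. Also $\ip{c}{y}\geq0$, because $q_x(y)\geq q_x(-y)$.

Write the largest and smallest eigenvalues of $A$ as $t+w$ and $t-w$, and put $\gamma:=\nu-t\geq w$. Then
\[
|c|=|(\nu I-A)y|\leq\gamma+w\leq2\gamma.
\]
The nonzero eigenvalues $e_i$ of $A$ add up to $0$, and there are at most $2j$ of them, so
\[
\tr(A^2)=\sum_i e_i^2\leq\sum_i(e_i-t)^2\leq2jw^2\leq2j\gamma^2.
\]
As $|x|=1$, we conclude that $\gamma\geq(2j+4)^{-1/2}$. Define $\nu',t',\gamma'$ in the same way for $(x',y')$.

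Using the two Lagrange equations, and then $\ip{c}{y}\geq0$ and $\ip{c'}{y'}\geq0$, we get
\begin{align*}
(\nu+\nu')\ip{y}{y'}&=\ip{(A+A')y}{y'}+\ip{c}{y'}+\ip{c'}{y}\\
&\leq\ip{(A+A')y}{y'}+\ip{c+c'}{y+y'}\leq\|A+A'\|+2|c+c'|.
\end{align*}
The corresponding extreme eigenvalues of $A$ and $-A'$ differ by at most $\|A+A'\|$, so $|t+t'|\leq\|A+A'\|$. Therefore
\[
(\gamma+\gamma')\ip{y}{y'}\leq2\|A+A'\|+2|c+c'|\leq2\sqrt2\,|x+x'|,
\]
and the lemma follows from the lower bound for $\gamma$ and $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSpheres}c)]
In view of Proposition \ref{PropCritical}, we need to prove \eqref{EqMain} when $m<n\leq\frac{m(m+5)}{2}$ and $\lambda\leq\frac{1}{2\pi}\sqrt{m/n}$.

Let $j=\min\left(m+1,\lfloor2n/m\rfloor\right)$. Let $Q_j\subseteq Q$ be the subspace of pairs $(A,c)$ such that $A_{kl}=0$ whenever both $k>j$ and $l>j$. These matrices have rank $\leq2j$, and
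\[
\dim Q_j=m+j(m+1)-\frac{j(j-1)}{2}.
\]
If $j=m+1$, this is $\frac{m(m+5)}{2}+1$. Otherwise $\frac{2n}{m}-1<j\leq m$, and $\dim Q_j\geq m+\frac{jm}{2}>n$. So in both cases there is an $(n+1)$-dimensional subspace of $Q_j$ containing all pairs $(0,c)$. We identify its unit sphere with $\Sp^n$ and define
\[
R:=\{(x,y)\in\Sp^n\times\Sp^m;\ y\text{ is a global maximum point of }q_x\}.
\]
Every $q_x$ has a maximum point, and every $y\in\Sp^m$ maximizes $q_{(0,y)}$, so $R$ is a correspondence.

We have $|x+x'|\leq s$ and $j+2\leq4n/m$. So if $s\leq\frac{\lambda\pi}{2}$, Lemma \ref{LemQuad} gives
\[
\cos\phi\leq4\sqrt{\frac nm}\,s\leq\frac2\pi\cdot\frac s\lambda\leq\sin(s/\lambda).
\]
As $\lambda\leq\frac23$, Lemma \ref{LemCrit} shows that $\dis_\lambda(R)\leq r_\lambda$.
\end{proof}

\section{\texorpdfstring{Distance from $\Sp^n$}{Distance from the sphere} to projective spaces}\label{SecProj}

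Assume that $\kappa m<n\leq2\kappa(m-1)$, and put $d=m-1$. Let $V$ be the real vector space of pairs $x=(z,B)$, where $z\in\R$ and $B$ is a $d\times2$ matrix over $\K$, with norm $|x|^2=z^2+\tr(B^*B)$. Its dimension is $2\kappa d+1\geq n+1$. Consider the Hermitian matrices of size $m+1$
\[
M(x):=\begin{pmatrix}zI_d&B\\B^*&-zI_2\end{pmatrix},\qquad\text{so that}\qquad
M(x)^2=\begin{pmatrix}z^2I_d+BB^*&0\\0&z^2I_2+B^*B\end{pmatrix}.
\]
Thus $\|M(x)\|^2=z^2+\|B\|^2$. As $B$ has rank $\leq2$, we obtain
\begin{equation}\label{EqNorms}
\frac{|x|}{\sqrt2}\leq\|M(x)\|\leq|x|.
\end{equation}
The number $\|M(x)\|$ is an eigenvalue of $M(x)$. Indeed, take unit vectors $u,v$ with $Bv=\|B\|u$ and $B^*u=\|B\|v$. On the span of $(u,0)$ and $(0,v)$, the matrix $M(x)$ has eigenvalues $\pm\sqrt{z^2+\|B\|^2}$. We call the unit eigenvectors with eigenvalue $\|M(x)\|$ the \textit{top eigenvectors} of $M(x)$.

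\begin{lemma}\label{LemOnto}
There is a subspace $V_0\subseteq V$ of dimension $\leq\kappa m+1$ such that every unit vector of $\K^{m+1}$ is a top eigenvector of $M(x)$ for some nonzero $x\in V_0$.
\end{lemma}

\begin{proof}
We first find a real vector space $\mathcal B$ of $d\times2$ matrices, of dimension $\leq\kappa m$, with the following property: for all unit vectors $u\in\K^d$ and $v\in\K^2$, some $B\in\mathcal B$ satisfies $\|B\|=1$, $Bv=u$ and $B^*u=v$.

If $d$ is even, let $\mathcal B$ consist of the matrices with columns
\[
b=(b_1,b_2,\dots,b_{d-1},b_d)\qquad\text{and}\qquad(-\bar b_2,\bar b_1,\dots,-\bar b_d,\bar b_{d-1}).
\]
They satisfy $B^*B=|b|^2I_2$. So the real linear map $B\mapsto Bv$ from $\mathcal B$ to $\K^d$ is injective, hence bijective, and the preimage of $u$ is as required.

If $d$ is odd, we let the first $d-1$ rows form a matrix $B_0$ as above and leave the last row free, so that $\dim\mathcal B=\kappa(d+1)=\kappa m$. Given $u=(u_0,u_d)$ and $v$, choose $B_0$ with $B_0v=u_0$, and take $u_dv^*$ as the last row. Then $Bv=u$ and $B^*B=|u_0|^2I_2+|u_d|^2vv^*$, so $\|B\|=1$ and $B^*u=v$.

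Now let $V_0=\R\oplus\mathcal B$. Any unit vector of $\K^{m+1}$ can be written as $y=(u\cos t,v\sin t)$ with $|u|=|v|=1$. Take $B$ as above and, as in the Hopf construction, put $x=(\cos2t,B\sin2t)$. Then $\|M(x)\|=1$ and $M(x)y=y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmProj} and \ref{ThmSpheres}b)]
Identify $\Sp^n$ with the unit sphere of an $(n+1)$-dimensional subspace of $V$ containing $V_0$. Let $R$ be the set of pairs $(x,y)$ such that $x\in\Sp^n$ and $y$ is a top eigenvector of $M(x)$. By Lemma \ref{LemOnto}, it is a correspondence between $\Sp^n$ and the unit sphere of $\K^{m+1}$.

For $(x,y),(x',y')\in R$ we have the identity, familiar from perturbation theory \cite{DK},
\[
\left(\|M(x)\|+\|M(x')\|\right)\ip{y}{y'}=\ip{M(x+x')y}{y'}.
\]
If $0<\lambda\leq1$ and $s\leq\frac{\lambda\pi}{2}$, then \eqref{EqNorms} and Lemma \ref{LemElem}a) give
\[
|\ip{y}{y'}|\leq\frac{|x+x'|}{\sqrt2}\leq\sin s\leq\sin(s/\lambda).
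\]
So the correspondence that $R$ induces between $\Sp^n$ and $\K\mathbb P^m$ satisfies \eqref{EqCrit}. Lemma \ref{LemCrit} and Theorem \ref{ThmAlex} now give the formula in Theorem \ref{ThmProj}. Its last assertion is the case $\K=\R$, $m=n-1$, $\lambda=1$; note that a single point is at distance $\frac\pi2$ from $\Sp^n$.

Finally, for $\K=\R$ the correspondence $R\subseteq\Sp^n\times\Sp^m$ itself satisfies \eqref{EqCrit}. So $\dis_\lambda(R)\leq r_\lambda$ when $\lambda\leq\frac23$, which proves Theorem \ref{ThmSpheres}b).
\end{proof}

\section{\texorpdfstring{Distance from $\Sp^n$}{Distance from the sphere} to spheres of any smaller radius}\label{SecLarge}

The last correspondence relates each point to a pair of antipodal vectors, so it is not optimal when $\lambda$ is close to $1$. In this section we prove Theorem \ref{ThmSpheres}a) by a different construction. Fix $\lambda\in(0,1)$ and define the constants
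\[
\eta:=1-\sin\frac{\lambda\pi}{2},\qquad\mu:=\frac\eta5,\qquad\varepsilon:=\frac\mu4,\qquad
k:=\left\lceil\frac{8}{\mu^2\varepsilon^4}\right\rceil,\qquad C(\lambda):=2^k+2k.
\]
We have not tried to optimize them. From now on, $m<n\leq2m-C(\lambda)$.

\subsection{\texorpdfstring{An optimal correspondence between $\Sp^n$ and $\lambda\Sp^m$}{An optimal correspondence}}

Take an orthogonal decomposition $\R^{n+1}=U\oplus Z$ with
\[
\dim U=m+1-k,\qquad\dim Z=n-m+k,
\]
and a subspace $W\subseteq Z$ of dimension $k$. We identify $\Sp^m$ with the unit sphere of $U\oplus W$.

\begin{notation}
For $x\in\Sp^n$ we denote by $a$, $z$ and $\bar x$ its orthogonal projections to $U$, $Z$ and $U\oplus W$ respectively. The projections of $x'$ are $a',z',\bar x'$.
\end{notation}

By the Hurwitz-Radon theorem \cite{Ra}, for every multiple $d$ of $2^k$ there is a bilinear map $\R^k\times\R^d\to\R^d$ which multiplies norms. As $\dim U-\dim Z>2^k$, some such $d$ satisfies $\dim Z\leq d\leq\dim U$. So there is a bilinear map $W\times Z\to U$, $(w,z)\mapsto w\cdot z$, with $|w\cdot z|=|w||z|$. By polarization,
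\begin{equation}\label{EqPolar}
\ip{w\cdot z}{w'\cdot z}=\ip{w}{w'}|z|^2.
\end{equation}

Let $w_0,\dots,w_k$ be the vertices of a regular simplex inscribed in the unit sphere of $W$, so $\ip{w_i}{w_j}=-\frac1k$ for $i\neq j$. For $z\neq0$ we define
\[
v_j(z):=\frac{w_j\cdot\hat z+w_j}{\sqrt2}\in\Sp^m,\qquad j=0,\dots,k.
\]
By \eqref{EqPolar}, these are the images of the $w_j$ under a linear isometric embedding. Hence
\begin{equation}\label{EqSimplex}
\sum_{j=0}^kv_j(z)=0,\qquad\frac{1}{k+1}\sum_{j=0}^k\ip{\xi}{v_j(z)}^2\leq\frac{|\xi|^2}{k}\quad\text{for all }\xi\in\R^{n+1}.
\end{equation}

Let $x\in\Sp^n$ satisfy $|z|\geq|a|$. We say that the index $j$ is \textit{admissible} for $x$ if
\begin{equation}\label{EqAdm}
\ip{\bar x}{v_j(z)}\geq-\frac\mu2|\bar x|^2\qquad\text{and}\qquad\ip{a}{v_j(z)}\geq-\varepsilon.
\end{equation}

\begin{lemma}\label{LemAdm}
Every $x\in\Sp^n$ with $|z|\geq|a|$ has an admissible index.
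\end{lemma}

\begin{proof}
If $|\bar x|\leq\varepsilon$, use the first part of \eqref{EqSimplex} to choose $j$ with $\ip{\bar x}{v_j(z)}\geq0$. The second condition in \eqref{EqAdm} holds because $|a|\leq|\bar x|$. If $|\bar x|>\varepsilon$, use the second part of \eqref{EqSimplex} to choose $j$ with
\[
\ip{\bar x}{v_j(z)}^2+\ip{a}{v_j(z)}^2\leq\frac2k\leq\left(\frac{\mu\varepsilon^2}{2}\right)^2.
\]
Both conditions follow.
\end{proof}

For an admissible index $j$ we put $F_j(x):=v_j(z)+\mu\bar x\in U\oplus W$. The first condition in \eqref{EqAdm} implies that
\begin{equation}\label{EqF}
|F_j(x)|\geq1\qquad\text{and}\qquad\ip{x}{F_j(x)}\geq0.
\end{equation}
Our relation is $R:=R_0\cup R_1\cup R_2\subseteq\Sp^n\times\Sp^m$, where
\begin{align*}
R_0&:=\{(x,x);\ x\in\Sp^m\},\\
R_1&:=\{(x,\hat a);\ |a|\geq|z|\},\\
R_2&:=\left\{\left(x,F_j(x)/|F_j(x)|\right);\ |z|\geq|a|,\ j\text{ admissible for }x\right\}.
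\end{align*}
It is a correspondence: $R_0$ projects onto $\Sp^m$, and $R_1\cup R_2$ projects onto $\Sp^n$ by Lemma \ref{LemAdm}.

\subsection{\texorpdfstring{Proof that $R$ has distortion $r_\lambda$}{Computation of the distortion}}

\begin{prop}\label{PropEstimates}
Any two elements $(x,y),(x',y')$ of $R$ satisfy
\begin{align}
\cos\phi&\leq(1+\eta)\sin\theta&&\text{if }\theta\geq\tfrac\pi2,\label{EqFar}\\
\cos\phi&\geq-\sin\theta-\eta&&\text{if }\theta\leq\tfrac\pi2.\label{EqNear}
\end{align}
\end{prop}

Note that \eqref{EqFar} has no additive error term. This is what will give the exact value of the distance.

\begin{proof}
Put $\sigma=-1$ when proving \eqref{EqFar} and $\sigma=1$ when proving \eqref{EqNear}. Both inequalities follow from $\sigma\cos\phi\geq-(1+\eta)\sin\theta$, which we prove in the first three of the following four cases.

\begin{itemize}
\item $(x,y)\in R_0$, and $(x',y')\in R$ is arbitrary. We have $\ip{x'}{y'}\geq0$; this is clear for $R_0$ and $R_1$, and it holds for $R_2$ by \eqref{EqF}. As $y=x$, Lemma \ref{LemElem}c) with $E=y'$ gives $\sigma\cos\phi\geq-\sin\theta$.

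\item Both pairs are in $R_1$. By Lemma \ref{LemElem}b),
\[
\sigma\cos\phi=1-\frac12|\hat a-\sigma\hat a'|^2\geq1-2\sin^2\theta\geq-\sin\theta.
\]

\item $(x,y)\in R_1$, and $(x',y')\in R_2$ has index $j$. Let $E=\frac{1}{\sqrt2}w_j\cdot\hat z'+\mu a'$ be the projection of $F_j(x')$ to $U$. Then
\[
\cos\phi=\frac{\ip{x}{E}}{|a|\,|F_j(x')|},\qquad|a|\,|F_j(x')|\geq\frac{1}{\sqrt2},\qquad|E|\leq\frac{1}{\sqrt2}+\mu.
\]
The second condition in \eqref{EqAdm} gives
\[
\ip{x'}{E}=\ip{a'}{v_j(z')}+\mu|a'|^2\geq\mu\left(|a'|^2-\frac14\right).
\]
This is nonnegative if $|a'|\geq\frac12$. If $|a'|<\frac12$, then Lemma \ref{LemElem}a) gives $\sqrt2\sin\theta\geq|a|-|a'|>\frac{1}{\sqrt2}-\frac12$, so $\sin\theta>\frac18$. In both situations $\ip{x'}{E}\geq-2\mu\sin\theta$. By Lemma \ref{LemElem}c),
\[
\sigma\cos\phi\geq-\sqrt2\left(\frac{1}{\sqrt2}+3\mu\right)\sin\theta\geq-(1+5\mu)\sin\theta=-(1+\eta)\sin\theta.
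\]

\item Both pairs are in $R_2$, with indices $i$ and $j$, possibly equal. Write $v=v_i(z)$, $v'=v_j(z')$, $F=F_i(x)$ and $F'=F_j(x')$. As $|F|,|F'|\geq1$, it is enough to prove \eqref{EqFar} and \eqref{EqNear} with $\cos\phi$ replaced by
\begin{equation}\label{EqFF}
\ip{F}{F'}=\ip{v}{v'}+\mu\ip{\bar x}{v'}+\mu\ip{\bar x'}{v}+\mu^2\ip{\bar x}{\bar x'}.
\end{equation}
By Lemma \ref{LemElem}b) we can write $\hat z'=\sigma\hat z+e$ with $|e|\leq2\sin\theta$. By \eqref{EqPolar},
\begin{equation}\label{Eqvv}
\ip{v}{v'}=\frac{1+\sigma}{2}\ip{w_i}{w_j}+\frac12\ip{w_i\cdot\hat z}{w_j\cdot e},
\end{equation}
and the last term has absolute value at most $\sin\theta$.

If $\sigma=1$, then $\ip{F}{F'}\geq-\frac1k-\sin\theta-2\mu-\mu^2\geq-\sin\theta-4\mu$, which proves \eqref{EqNear}.

If $\sigma=-1$, the first term on the right of \eqref{Eqvv} vanishes, so $\ip{v}{v'}\leq\sin\theta$. Let $p=\bar x+\bar x'$, which satisfies $|p|\leq\sqrt2\sin\theta$ by Lemma \ref{LemElem}a). The first condition in \eqref{EqAdm} gives
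\[
\ip{\bar x}{v'}=\ip{p}{v'}-\ip{\bar x'}{v'}\leq|p|+\frac\mu2|\bar x'|^2,
\]
and likewise $\ip{\bar x'}{v}\leq|p|+\frac\mu2|\bar x|^2$. Substituting in \eqref{EqFF}, we get
\[
\ip{F}{F'}\leq\sin\theta+2\mu|p|+\frac{\mu^2}{2}|p|^2\leq\left(1+2\sqrt2\mu+\mu^2\right)\sin\theta\leq(1+\eta)\sin\theta,
\]
which proves \eqref{EqFar}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSpheres}a)]
We first bound $\theta-\lambda\phi$. The function $t\mapsto\sin(\lambda t)/\sin t$ is increasing on $\left(0,\frac\pi2\right]$, because $t\cot t$ is decreasing there. So for $s\leq\frac{\lambda\pi}{2}$ we have
\[
\sin s\leq\sin\left(\frac{\lambda\pi}{2}\right)\sin(s/\lambda)=(1-\eta)\sin(s/\lambda).
\]
Then \eqref{EqFar} gives $\cos\phi\leq(1+\eta)\sin s\leq\sin(s/\lambda)$. By Lemma \ref{LemCrit}, any two elements of $R$ satisfy $\theta-\lambda\phi\leq r_\lambda$.

To bound $\lambda\phi-\theta$, let $\delta=(1-\lambda)\frac\pi2$, so that $\eta=1-\cos\delta$ and $r_\lambda=\frac\pi2+\delta$. We claim that in fact $\phi\leq\theta+r_\lambda$. If not, then $\theta+\delta<\frac\pi2$ and $\cos\phi<-\sin(\theta+\delta)$. The function $\theta\mapsto\sin(\theta+\delta)-\sin\theta$ is decreasing on $\left[0,\frac\pi2-\delta\right]$, and it equals $\eta$ at the right endpoint. So $\cos\phi<-\sin\theta-\eta$, contradicting \eqref{EqNear}.

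Thus $\dis_\lambda(R)\leq r_\lambda$. Together with Theorem \ref{ThmAlex}, this proves \eqref{EqMain}.
\end{proof}

\end{document}
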